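# Symplectic generic complex structures on blown-up ruled surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cascini and Panov proved that $(T^2\times S^2)\#\overline{\mathbb{CP}}^2$ has no complex structure whose Kähler cone is the whole symplectic cone of its canonical class. We prove that $(\Sigma_g\times S^2)\#k\overline{\mathbb{CP}}^2$ does have one whenever $g\ge2$ and $k\le 3g-3$. Consequently every symplectic form on these manifolds is Kähler. We also compute the Seshadri constants of a very general ruled surface of genus at least two, for every polarization and any number of very general points. Finally, we extend the negative result of Cascini and Panov to a class that includes simply connected manifolds.

## 1. Introduction

All complex and symplectic structures are compatible with a fixed orientation. Let $X$ be a compact Kähler surface with $p_g=0$. Let $\mathcal P$ be the component of $\{a\in H^2(X,\mathbb R):a^2>0\}$ containing the Kähler classes. The surface $X$ is *symplectic generic* if every class in $\mathcal P$ represented by a symplectic form with canonical class $K_X$ is a Kähler class. T.-J. Li asked whether the underlying manifold always carries such a complex structure [Li, Question 4.6]. Put
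$$M_{g,k}=(\Sigma_g\times S^2)\#k\overline{\mathbb{CP}}^2 .$$

### Previous results

- The answer is classically positive for minimal ruled surfaces and for blow-ups of the plane at up to nine points.
- Cascini and Panov [CP] showed that it is negative for $M_{1,1}$ and for a Burniat surface. They knew no example with finite fundamental group. Ning [N] gave one, the one-point blow-up of an Enriques surface. He asked which minimal surfaces have a blow-up for which the answer is negative.
- Li and Ning [LN, Proposition 7.1] proved that a symplectic form on $M_{g,k}$, $g\ge1$, is Kähler if $[\omega]\cdot K_\omega<0$.
- OpenAI [O1, O2] proved Nagata's conjecture, and the maximality of the $k$-point Seshadri constant of any polarized surface $(Y,H)$ for large $k$. Bruce [Br] showed that $k\ge d^2H^2$ suffices if $|dH|$ contains a suitable nodal curve; see also Ito [I]. Laface and Ugaglia [LU] constructed irrational one-point Seshadri constants. These theorems give particular boundary rays of nef cones.

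To my knowledge, no non-minimal irrational ruled manifold was known to admit a symplectic generic complex structure.

### New results

Let $Y=\mathbb P(\mathcal V)\to C$ be a ruled surface over a curve of genus $g$. Let $X$ be its blow-up at $k\ge1$ points $p_1,\dots,p_k$ on distinct fibres, so that $X$ is diffeomorphic to $M_{g,k}$. Write $F$ for the fibre class, $E_i$ for the exceptional curves, and $\xi=-\frac12K_{Y/C}$. Then $\xi^2=F^2=0$ and $\xi\cdot F=1$. For $m\in\mathbb R^k$ put
$$L(m)=\xi+\tfrac12\Big(\sum_i m_i^2\Big)F-\sum_i m_iE_i ,\qquad\text{so that } L(m)^2=0.$$
Up to scale, every symplectic class with canonical class $K_X$ equals $L(m)+tF$ with $m\in(0,1)^k$ and $t>0$, by (F1) below. The condition of Li and Ning reads $2t>2g-2+\sum m_i(1-m_i)$.

"Very general" refers to the curve, the bundle and the points, and is made precise in §2. The degree of $\mathcal V$ may have either parity.

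**Theorem A.** *Let $g\ge2$ and $1\le k\le 3g-3$, and let $X$ be very general. The only irreducible curves of negative self-intersection on $X$ are the $2k$ components of the singular fibres, and $X$ is symplectic generic. Every symplectic form on $M_{g,k}$ is symplectomorphic to a Kähler form on this one surface $X$.*

**Theorem B.** *Let $g\ge2$, let $k\ge1$ be arbitrary, and let $X$ be very general. Suppose that $m\in(0,1)^k$ and that the numbers $\min(m_i,1-m_i)$ take at most $g-1$ distinct values. Then $L(m)+tF$ is Kähler for every $t>0$. Moreover, every ample class $H$ on $Y$ has Seshadri constant*
$$\varepsilon(H;p_1,\dots,p_k):=\sup\Big\{c: H-c\sum_i E_i\text{ is nef}\Big\}=\min\Big\{H\cdot F,\ \sqrt{H^2/k}\Big\}.$$

The last theorem is more elementary. It extends the examples of [CP] and [N].

**Theorem C.** *Let $M$ be $M_{1,k}$ with $k\ge1$, or let $M$ underlie a non-minimal Kähler surface with $p_g=0$ and Kodaira dimension $0$ or $1$. Then $M$ has no symplectic generic complex structure. In Kodaira dimension $1$, some symplectic form on $M$ is not Kähler for any complex structure.*

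This answers Ning's question for all minimal surfaces with $K^2=0$. Blown-up Dolgachev surfaces give simply connected examples. Since $M_{0,k}$ underlies a del Pezzo surface for $k\le3$, we also obtain a classification containing the main example of [CP].

**Corollary.** *For $k=1,2,3$, the manifold $M_{g,k}$ admits a symplectic generic complex structure if and only if $g\ne1$.*

I do not settle Li's question for $g\ge2$ and $k>3g-3$, or for blow-ups of the plane at ten or more points.

### Method

We build a ruled surface with a semipositive form whose volume lies entirely over long annuli in the base. Over each annulus the form is toric, and its moment triangle is chosen so that the whole volume can be concentrated into logarithmic poles. Elsewhere the surface comes from a flat $SU(2)$-bundle, which has no volume and can accommodate the boundary holonomies that the triangles prescribe. The number $3g-3$ is the number of curves in a pants decomposition.

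Lemma 2 is a version of the triangle interpolation argument of [O1, O2], explained in [T, I], which uses a duality found in [D]. Transplanting toric potentials by taking maxima follows an idea of Witt Nyström [W]. The new step is to join independently chosen triangles by non-abelian flat bundles.

## 2. Preliminaries

A *negative curve* is an irreducible curve of negative self-intersection. By adjunction, it is a $(-1)$-curve if and only if it has negative intersection with $K_X$. Let $\mathcal E$ be the set of classes $E$ of smoothly embedded spheres with $E^2=K_X\cdot E=-1$. We use the following results about Kähler surfaces with $p_g=0$.

**(F1)** [LL] A class in $\mathcal P$ contains a symplectic form with canonical class $K_X$ if and only if it is positive on $\mathcal E$. If $K_X$ is not torsion, all such forms have class in $\mathcal P$.

**(F2)** [Bu, La] A class in $\mathcal P$ is Kähler if and only if it is positive on every negative curve.

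**(F3)** ([LL]; see [Li, §§3.2, 3.4]) On $M_{g,k}$, orientation-preserving diffeomorphisms act transitively on symplectic canonical classes, and cohomologous symplectic forms are symplectomorphic.

**(F4)** [B, FM] The Kodaira dimension is a diffeomorphism invariant. If it is non-negative, $\mathcal E$ consists of the classes of the total transforms of the exceptional curves over the minimal model.

**Lemma 1.** *$X$ is symplectic generic if and only if every negative curve is a $(-1)$-curve.*

*Proof.* The "if" part follows from (F1) and (F2).

Conversely, let $X$ be symplectic generic and let $D$ be a negative curve. For a Kähler class $a$, the class $a'=a-(a\cdot D/D^2)D$ is nef, lies in $\mathcal P$, and is orthogonal to $D$. It is therefore on the boundary of the Kähler cone, and by (F1) it is orthogonal to some $E\in\mathcal E$.

The classes $a'$ fill an open subset of $D^\perp$, and $\mathcal E$ is countable. Hence $D=dE$ in real cohomology for some $E\in\mathcal E$. Here $d=-D\cdot E$ is an integer, and it is positive because $a\cdot E>0$. Adjunction gives $-d^2-d\ge-2$. So $d=1$ and $D$ is a $(-1)$-curve. ∎

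### Very general surfaces

Fix $g\ge2$, $k$ and $\deg\mathcal V$. Only the parity of the degree matters, since $\mathcal V$ may be twisted by a line bundle. The moduli stack of the data $(C,\mathcal V,p_1,\dots,p_k)$ is smooth over $\mathcal M_g$ with connected fibres, so it is irreducible. The basis $\xi,F,E_1,\dots,E_k$ identifies the groups $H^2(X,\mathbb R)$ of its members.

Ampleness of a given rational class is a Zariski open condition. We call $X$ *very general* if it lies in all the non-empty open sets among these countably many. Such $X$ exist, by Baire's theorem in a smooth chart of the stack. Every nef class is a limit of rational ample classes, so:

> $(*)$ A class that is nef on one member is nef on every very general member of the same parity.

Contracting $E_i'=F-E_i$ instead of $E_i$ presents $X$ as a member of the opposite parity, with $\xi'=\xi-E_i+\frac12F$. We have
$$\xi'+\tfrac12(1-m_i)^2F-(1-m_i)E_i'=\xi+\tfrac12m_i^2F-m_iE_i. \tag{1}$$
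So this elementary transformation replaces $m_i$ by $1-m_i$ in $L(m)$.

## 3. The local model

Fix an integer $r\ge1$ and a real number $0<\mu\le\frac12$. Put
$$\beta=\frac{1+r\mu}{2},\qquad \alpha=\beta-r\mu^2. \tag{2}$$
Let $\Delta$ be the triangle with vertices $(0,0)$, $(\alpha,1)$, $(\beta,1)$. Its area is $r\mu^2/2$. In $(\mathbb C^*)^2$, with coordinates $(z,w)$, consider the points $q_\nu=(\nu^2,1/\nu)$ for $\nu=1,\dots,r$.

**Lemma 2.** *Let $n,N$ be integers with $1\le N\le n\mu-3$. The span of the monomials $z^aw^b$ with $(a,b)\in\mathbb Z^2\cap\operatorname{int}(n\Delta)$ surjects onto $\bigoplus_\nu\mathcal O_{q_\nu}/\mathfrak m_{q_\nu}^{N+1}$.*

*Proof.* Use the torus coordinates $U=1/w$ and $V=zw^2$. Then $q_\nu=(\nu,1)$, and $z^aw^b=U^AV^B$ with $(A,B)=(2a-b,a)$. This change of exponents is unimodular.

At the vertices of $\Delta$, the function $A$ takes the values $0$, $r\mu(1-2\mu)$ and $r\mu$. Thus $n\Delta$ projects onto the interval $[0,nr\mu]$. By the area formula, its longest slice $A=\text{const}$ has length $n\mu$ in the coordinate $B$. For $0<y<n\mu$, the slices of length greater than $y$ therefore lie over an interval of length $r(n\mu-y)$.

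It follows that, for $0\le j\le N$, there are at least
$$r(n\mu-j-1)-1\ \ge\ r(N-j+1) \tag{3}$$
integers $A$ whose slice contains at least $j+1$ interior lattice points.

Suppose that a non-zero linear functional on the jets kills all our monomials. It has the form
$$f\longmapsto\sum_\nu\big(P_\nu(U\partial_U,V\partial_V)f\big)(q_\nu),$$
where the $P_\nu$ are polynomials of degree at most $N$, not all zero. Its value on $U^AV^B$ is
$$\sum_\nu P_\nu(A,B)\,\nu^A=\sum_jB^jQ_j(A),\qquad Q_j(A)=\sum_\nu P_{\nu j}(A)\,\nu^A,$$
with $\deg P_{\nu j}\le N-j$.

Let $j$ be the largest index for which some $P_{\nu j}$ is non-zero. On each slice counted in (3), a polynomial in $B$ of degree at most $j$ has $j+1$ roots, so $Q_j(A)=0$. On the other hand, by the standard application of Rolle's theorem to exponential polynomials, $Q_j$ has at most $r(N-j+1)-1$ real zeros. (For complex coefficients, apply this to the real or imaginary part.) This contradicts (3). ∎

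Put $dd^c=\frac{i}{\pi}\partial\bar\partial$, $x=\log|z|$ and $y=\log|w|$. Choose a smooth convex function $\chi$ with $\chi(x)=\alpha x$ for $x\le-1$ and $\chi(x)=\beta x$ for $x\ge1$. Define
$$\phi=G(y+\chi(x)),\qquad G(t)=\tfrac12\log(1+e^{2t}).$$
Since $G$ is convex and increasing, $\phi$ is plurisubharmonic. The form $dd^c\phi$ extends to a smooth semipositive form on $\mathbb C^*\times\mathbb P^1$, with area $1$ on each fibre. The real Hessian of $\phi$ in $(x,y)$ has determinant $G'G''\chi''$. Hence
$$\int(dd^c\phi)^2=2\iint G'G''\chi''\,dy\,dx=\beta-\alpha=r\mu^2, \tag{4}$$
and all of this mass lies over $|x|\le1$.

**Lemma 3.** *For numbers $c>0$ arbitrarily close to $\mu$, there is a plurisubharmonic function $\Phi$ on $(\mathbb C^*)^2$ such that:*

1. *$\Phi=\phi$ outside a compact subset of $(\mathbb C^*)^2$;*
2. *$\Phi$ is finite and continuous away from the points $q_\nu$;*
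3. *$\Phi(q)=c\log\|q-q_\nu\|+O(1)$ near each $q_\nu$.*

*Proof.* Take $n$ large, $N=\lfloor n\mu\rfloor-3$ and $c=N/n$. Lemma 2 gives Laurent polynomials $f_1,f_2$ with exponents in $\operatorname{int}(n\Delta)$ whose $N$-jets at each $q_\nu$ are $(U-\nu)^N$ and $(V-1)^N$. The plurisubharmonic function
$$\psi=\frac1{2n}\log\big(|f_1|^2+|f_2|^2\big)$$
then has the singularities required in 3.

Let $h(x,y)=\max(0,\alpha x+y,\beta x+y)$ be the support function of $\Delta$. We have $\phi=h+O(1)$. The exponents of $f_1$ and $f_2$ are interior, so $\psi\le h-\eta\|(x,y)\|+O(1)$ for some $\eta>0$. Thus $\psi-\phi\to-\infty$ at infinity in the torus.

Choose small disjoint closed balls about the $q_\nu$ on which $\psi$ has no other pole. Choose a constant $b$ with $\psi+b>\phi$ on their boundaries. Set $\Phi=\psi+b$ inside the balls and $\Phi=\max(\psi+b,\phi)$ outside. The two definitions agree near the boundaries, and $\Phi$ has the stated properties. ∎

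We also allow $r=0$. In that case $\alpha=\beta=\frac12$, $\chi$ is linear, there are no points $q_\nu$, and $\Phi=\phi$.

## 4. Gluing with flat bundles

Let $\gamma_1,\dots,\gamma_l$ be disjoint simple closed curves on $\Sigma_g$. Cutting along them gives a possibly disconnected surface $S$ with boundary circles $\gamma_j^-$ and $\gamma_j^+$. We may choose which side of $\gamma_j$ gets which label.

To each $\gamma_j$ attach data $(r_j,\mu_j)$, and let $\alpha_j,\beta_j,\phi_j,c_j,\Phi_j$ be as in §3. Write
$$R(\lambda)=\operatorname{diag}(e^{\pi i\lambda},e^{-\pi i\lambda})\in SU(2).$$
Every element of $SU(2)$ is conjugate to its inverse, so orientations of boundary circles play no role in the next statement.

**Proposition 4.** *Suppose that $S$ carries a flat $SU(2)$-bundle whose holonomies around $\gamma_j^-$ and $\gamma_j^+$ are conjugate to $\epsilon_j^-R(\alpha_j)$ and $\epsilon_j^+R(\beta_j)$, for some signs $\epsilon_j^\pm\in\{1,-1\}$. Then there is a ruled surface $\mathbb P(\mathcal V)$ of genus $g$, and a blow-up at $\sum r_j$ points on distinct fibres, on which*
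$$\xi+\tfrac12\Big(\sum_jr_j\mu_j^2\Big)F-\sum_jc_j\sum_{\nu=1}^{r_j}E_{j\nu} \tag{5}$$
*is nef. The degree of $\mathcal V$ is congruent modulo $2$ to the number of negative signs.*

*Proof.* **The base.** Choose $T>1$ such that $\Phi_j=\phi_j$ wherever $|\log|z||\ge T$, for all $j$. Give $\Sigma_g$ a complex structure $C$ in which the $\gamma_j$ have disjoint neighbourhoods
$$A_j=\{|\log|z||<T+1\}.$$
For example, take a metric that is a long flat cylinder near each $\gamma_j$. Identify $S$ with the complement of the annuli $\{|\log|z||<T\}$, so that $\gamma_j^\pm=\{\log|z|=\pm T\}$.

**The bundle.** The flat bundle is a holomorphic bundle over the interior of $S$. This interior meets each $A_j$ in two collars. Consider one collar, with holonomy conjugate to $\epsilon R(\lambda)$, where $\lambda$ is $\alpha_j$ or $\beta_j$.

On this collar there are multivalued flat unitary fibre coordinates $u_0,u_1$ that are multiplied by $\epsilon e^{-\pi i\lambda}$ and $\epsilon e^{\pi i\lambda}$ when $z$ turns once around. Write $\epsilon=(-1)^\delta$ with $\delta\in\{0,1\}$. The coordinates
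$$w_0=z^{(\delta+\lambda)/2}u_0,\qquad w_1=z^{(\delta-\lambda)/2}u_1$$
are single-valued and holomorphic. Use them to glue the flat bundle to $A_j\times\mathbb C^2$. Doing this on every collar gives a holomorphic bundle $\mathcal V$ on $C$.

The determinant of $\mathcal V$ is trivialized on each piece, with transition functions $z^\delta$ up to constants. This proves the assertion about the degree. Let $Y$ be the bundle of lines in $\mathcal V$.

**The semipositive form.** Over the interior of $S$, put $u=u_1/u_0$ in any local flat unitary frame. The forms $dd^c\frac12\log(1+|u|^2)$ patch together, since the Fubini–Study form is $SU(2)$-invariant. The resulting form has square zero.

On a collar we have $u=z^\lambda w$, where $w=w_1/w_0$. So this form equals $dd^c\phi_j$ there. We obtain a smooth closed semipositive form $\theta$ on $Y$. It has area $1$ on the fibres, and $\int\theta^2=\sum r_j\mu_j^2$ by (4). Since $\xi$ and $F$ span $H^2(Y,\mathbb R)$,
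$$[\theta]=\xi+\tfrac12\Big(\sum_jr_j\mu_j^2\Big)F.$$

**The poles.** Each $\Phi_j-\phi_j$ has compact support in $A_j\times\mathbb C^*$. Hence
$$\Theta=\theta+dd^c\sum_j(\Phi_j-\phi_j)$$
is a closed positive current in the class $[\theta]$. Its poles lie on distinct fibres. Let $\sigma:X\to Y$ be their blow-up.

By Lemma 3, the local potentials of $\sigma^*\Theta-\sum_{j,\nu}c_j[E_{j\nu}]$ are locally bounded, and plurisubharmonic off the exceptional curves. They therefore extend to locally bounded plurisubharmonic functions. Their pull-backs to the normalization of any irreducible curve are subharmonic, so the class of this current has non-negative degree on that curve. This class is (5). ∎

## 5. Choosing the holonomy

**Proposition 5.** *Let $g\ge2$ and $m\in(0,1)^k$. Assume that either*

*(a) the numbers $\min(m_i,1-m_i)$ take at most $g-1$ values, or*

*(b) $k\le 3g-3$.*

*Then $L(m)$ is nef on a very general $X$ of either parity.*

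*Proof.* By (1) and $(*)$, it suffices to treat $m\in(0,\frac12]^k$, for both parities. We will choose data in which the list of the $\mu_j$, each repeated $r_j$ times, is the list of the $m_i$. We then find flat bundles as in Proposition 4 with an even and with an odd number of negative signs. By $(*)$, the classes (5) are then nef on the very general $X$. Letting $c_j\to\mu_j$ shows that $L(m)$ is nef.

**Case (a).** Let $\mu_1,\dots,\mu_l$ be the distinct values of the $m_i$, and let $r_j$ be their multiplicities. Choose the $\gamma_j$ so that $S$ is connected. Its genus is $g-l\ge1$.

Every element of $SU(2)$ is a commutator: $R(\lambda)$ is the commutator of $R(\lambda/2)$ with an element that conjugates $R(\lambda/2)$ to its inverse. So one handle suffices to solve the defining relation of $\pi_1(S)$ with arbitrary boundary holonomies. All choices of signs therefore occur.

**Case (b).** Let $\gamma_1,\dots,\gamma_{3g-3}$ be a pants decomposition. Put $(r_j,\mu_j)=(1,m_j)$ for $j\le k$, and $r_j=0$ for $j>k$. Since $0\le\mu/2-\mu^2\le\frac1{16}$ for $0\le\mu\le\frac12$, formula (2) gives
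$$\alpha_j\in[\tfrac12,\tfrac9{16}],\qquad \beta_j\in[\tfrac12,\tfrac34].$$

We use the following classical criterion (see [JW]). Let $\lambda_1,\lambda_2,\lambda_3\in[0,1]$. A pair of pants has a flat $SU(2)$-bundle with boundary holonomies conjugate to the $R(\lambda_i)$ provided that
$$|\lambda_1-\lambda_2|\le\lambda_3\le\min(\lambda_1+\lambda_2,\ 2-\lambda_1-\lambda_2). \tag{6}$$
Indeed, as $Q$ varies in $SU(2)$, the trace of $R(\lambda_1)QR(\lambda_2)Q^{-1}$ takes every value between $2\cos\pi(\lambda_1+\lambda_2)$ and $2\cos\pi(\lambda_1-\lambda_2)$. By (6), these values include $2\cos\pi\lambda_3$.

First take all $6g-6$ signs negative. Since $-R(\lambda)$ is conjugate to $R(1-\lambda)$, every boundary parameter lies in $[\frac14,\frac12]$. So (6) holds on every pair of pants. This gives the even parity.

For the odd parity, fix one pair of pants. Label the sides of the $\gamma_j$ so that at least two of its boundary circles are of type $\gamma_j^-$. This is possible because its three boundary circles come from at least two different curves. Make the sign positive on one of these two circles, and keep all other signs negative. The parameters of this pair of pants now lie in
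$$[\tfrac12,\tfrac9{16}]\times[\tfrac7{16},\tfrac12]\times[\tfrac14,\tfrac12],$$
where (6) again holds. The parameters of all other pairs of pants still lie in $[\frac14,\frac12]$. There are now $6g-7$ negative signs. ∎

## 6. Proofs of the theorems

**Proof of Theorem A.** By Proposition 5 and continuity, $L(m)$ is nef for all $m\in[0,1]^k$.

Let $D$ be an irreducible curve not contained in a fibre, and put $n=D\cdot F>0$ and $m_i=(D\cdot E_i)/n$. Since $D\cdot E_i\ge0$ and $D\cdot(F-E_i)\ge0$, we have $m\in[0,1]^k$. The class of $D$ is $n(L(m)+tF)$ for some real $t$. Nefness of $L(m)$ gives
$$0\le D\cdot L(m)=nt,\qquad\text{hence}\qquad D^2=2n^2t\ge0.$$
So the negative curves are exactly the components of the singular fibres. These are $(-1)$-curves, and $X$ is symplectic generic by Lemma 1.

Now let $\omega$ be any symplectic form on $M_{g,k}$. By (F3), after a diffeomorphism we may assume $K_\omega=K_X$. Then $[\omega]$ contains a Kähler form on $X$. By (F3) again, $\omega$ is symplectomorphic to that form. ∎

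**Proof of Theorem B.** The class $L(m)$ is nef by Proposition 5. Hence $L(m)+tF$ is positive on every curve not contained in a fibre. It is positive on $E_i$ and $F-E_i$, and its square is $2t>0$. It is therefore Kähler by (F2).

For the Seshadri constant, normalize $H=\xi+sF$ with $s>0$, and put $c=\min(1,\sqrt{2s/k})$. Then
$$H-c\sum_iE_i=L(c,\dots,c)+\big(s-\tfrac12kc^2\big)F.$$
This class is nef by Proposition 5, using continuity if $c=1$. For any larger $c$, the class is negative on $F-E_1$ or has negative square. ∎

**Proof of Theorem C.** Let $X$ be $M$ with an arbitrary complex structure. Since $b_1$ is even and $b_+=1$, the surface $X$ is projective with $p_g=0$. Its Kodaira dimension is determined by (F4).

By Lemma 1, we need a negative curve $D$ with $K_X\cdot D\ge0$. The strict transform of such a curve under a blow-up is again such a curve.

If $M=M_{1,k}$, then $X$ is a $k$-fold blow-up of an elliptic ruled surface. After the first blow-up the surface is diffeomorphic to $M_{1,1}$. By the theorem of Cascini and Panov and Lemma 1, it already contains a curve of the required kind.

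In the other cases, the topological invariant $K_X^2$ is negative, so $X$ is not minimal. Its minimal model $Z$ is an Enriques, bielliptic or properly elliptic surface. Thus $K_Z$ is nef and $Z$ has an elliptic fibration. Take a fibre component through a blown-up point. Its square is at most zero, so its strict transform $D$ satisfies $D^2<0$ and $K_X\cdot D>0$. This proves the first assertion.

Finally, suppose that the Kodaira dimension is $1$. By (F4), $\mathcal E=\{E_1,\dots,E_k\}$, where $K_X=K_Z+\sum E_i$. Take an ample class $H$ on $Z$ and a number $c>42\,H\cdot K_Z$. Since $K_Z^2=0$ and $H\cdot K_Z>0$, the class
$$a=H+tK_Z-c\sum_iE_i$$
lies in $\mathcal P$ for large $t$. By (F1) it contains a symplectic form $\omega$ with canonical class $K_X$.

Suppose that $\omega$ is Kähler for a complex structure $X'$, with minimal model $Z'$. Then $K_{X'}=K_X$. By (F4), $X'$ has Kodaira dimension $1$ and the same exceptional classes $E_i$. Hence $K_{Z'}=K_Z$ in $H^2(M,\mathbb R)$.

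Let $F'$ be the class of the elliptic fibre of $Z'$. The canonical bundle formula gives $K_{Z'}=\tau F'$, where
$$\tau=e+\sum_j\Big(1-\frac1{n_j}\Big)>0$$
for some integers $e\ge-2$ and $n_j\ge2$. Every positive number of this form is at least $1/42$. The class $F'-E_1$ is effective, so
$$c\le a\cdot F'=\frac{H\cdot K_Z}{\tau}\le42\,H\cdot K_Z.$$
This contradicts the choice of $c$. ∎
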